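\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Effective rigidity away from the boundary]
{A short proof of effective rigidity away from the boundary for centrally symmetric billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a centrally symmetric convex billiard have an invariant curve of $4$-periodic orbits, and let $\mathcal B$ be the region between this curve and its time reversal. Bialy proved that the orbits in $\mathcal B$ which are not locally maximizing have measure at least $\frac{3\beta}{16}(P^2-4\pi A)$, where $P$, $A$ and $\beta$ are the perimeter, the area and the minimal curvature of the table. We give a short self-contained proof, based on the second variation of length and one integration by parts. It also yields a bound which does not involve the curvature.
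\end{abstract}

\maketitle

\section{Introduction}

This note concerns locally maximizing orbits of a centrally symmetric Birkhoff billiard, in the part of the phase cylinder enclosed by two invariant curves of $4$-periodic orbits. Our aim is to give a simpler proof of Bialy's theorem \cite{B-away}, which bounds the measure of the remaining orbits from below by the isoperimetric defect of the table.

The subject starts with the Hopf-type theorem of \cite{B0} (see also \cite{W}): a convex billiard without conjugate points is circular. Quantitative versions for the whole cylinder were obtained in \cite{B-effective,BT}. Bialy and Mironov \cite{BM-annals} brought in the invariant curve of $4$-periodic orbits, and characterized ellipses by the dynamics between this curve and the boundary. Their result was made effective in \cite{BT}. The theorem of \cite{B-away} treats the region on the other side of the curve. We refer to \cite[Section 4]{BM-survey} for a recent survey.

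Let us fix the notation. Throughout, $\gamma\subset\mathbf R^2$ is a closed convex $C^2$ curve with curvature $k>0$, oriented counterclockwise and symmetric about the origin. We write $P$ for its length, $A$ for the enclosed area, and $\beta=\min k$. A point $(s,\delta)$ of the phase cylinder $\mathbf A$ is the oriented line leaving $\gamma(s)$ at the angle $\delta\in(0,\pi)$ to the tangent, where $s$ is arclength. The billiard map $T$ preserves the measure $d\mu=\sin\delta\,ds\,d\delta$.

Put $L(s,s_1)=|\gamma(s_1)-\gamma(s)|$. An orbit $\{(s_n,\delta_n)\}_{n\in\mathbf Z}$ is \emph{locally maximizing} if each of its finite segments is a local maximum of $\sum L(s_n,s_{n+1})$ with the end points fixed. The union of these orbits is denoted by $\mathcal M$. An invariant curve is \emph{rotational} if it is a simple closed curve going once around $\mathbf A$.

\begin{theorem}\label{main}
Assume that $T$ has a continuous rotational invariant curve $\alpha$ of rotation number $1/4$, all of whose orbits are $4$-periodic. Let $\bar\alpha$ be the curve formed by the reversed orbits, let $\mathcal B$ be the region between $\alpha$ and $\bar\alpha$, and put $\Delta_{\mathcal B}=\mathcal B\setminus\mathcal M$. Then
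\[
\mu(\Delta_{\mathcal B})\ \geq\ \frac14\max\Big\{\beta,\frac{\pi}{P}\Big\}\,(P^2-4\pi A).
\]
In particular, $\mu(\Delta_{\mathcal B})\geq\frac{3\beta}{16}(P^2-4\pi A)$.
\end{theorem}

The last inequality is \cite[Theorem 1.1]{B-away}. The factors $\beta/4$ and $\pi/(4P)$ were obtained in \cite{B-effective} for the larger set $\mathbf A\setminus\mathcal M$. Thus both bounds survive the restriction to $\mathcal B$.

\begin{corollary}[\cite{B-away}]\label{circle}
Under the assumptions of Theorem \ref{main}, $\mathcal B\subset\mathcal M$ if and only if $\gamma$ is a circle.
\end{corollary}

The only earlier proof known to us is that of \cite{B-away}. It passes to a non-standard generating function, by means of the theorem of \cite{BT} that this does not change $\mathcal M$, and constructs a measurable invariant line field. It then estimates an integral which is quadratic in the radius of curvature. This last part is the longest: five terms are symmetrized and integrated by parts, and Wirtinger's inequality is applied to an auxiliary function.

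None of these steps is needed here. We use a function $F$ on $\mathbf A$, adapted to the problem so that
\begin{itemize}
\item its integral over any invariant subset of $\mathcal M$ is at most $0$;
\item its integral over $\mathbf A$ is exactly $\frac14(P^2-4\pi A)$;
\item its integral over the two collars forming $\mathbf A\setminus\mathcal B$ is at most $0$.
\end{itemize}
The theorem then follows from a pointwise bound on $F$. The choice of $F$ and the sign of the collar term are the new points. The tools of Section \ref{tools} are adapted from earlier work, as indicated there, and are proved in full. Beyond standard formulas, the only result we quote is Birkhoff's theorem on invariant curves.

\section{Important tools}\label{tools}

We also parametrize $\gamma$ by the angle $\psi$ of its outer unit normal $\nu$. The support function $h=\langle\gamma,\nu\rangle$ is a positive $C^2$ function of $\psi$. The radius of curvature is $\rho=1/k=h+h''$, and
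\begin{equation}\label{classical}
ds=\rho\,d\psi,\qquad P=\int_0^{2\pi}\rho\,d\psi,\qquad 2A=\int_0^{2\pi}h\rho\,d\psi .
\end{equation}

\subsection{The second variation}
For a chord with end angles $\delta,\delta_1$ and end curvatures $k,k_1$ one has the standard formulas
\[
L_{11}=\frac{\sin^2\delta}{L}-k\sin\delta,\quad
L_{12}=\frac{\sin\delta\sin\delta_1}{L},\quad
L_{22}=\frac{\sin^2\delta_1}{L}-k_1\sin\delta_1 .
\]
Along an orbit, let $\ell_n=L(s_n,s_{n+1})$, and let $k_n,h_n,\nu_n$ be the values of $k,h,\nu$ at $x_n=\gamma(s_n)$. The second variation of length on a finitely supported sequence $\xi$ is then
\begin{equation}\label{Q}
Q(\xi)=\sum_n\frac{(\xi_n\sin\delta_n+\xi_{n+1}\sin\delta_{n+1})^2}{\ell_n}
-2\sum_n k_n\xi_n^2\sin\delta_n .
\end{equation}

On a locally maximizing orbit $Q\leq0$. The converse is also well known \cite[Proposition 2.1]{BT}. Indeed, if $Q\leq 0$ and $Q(\xi)=0$ with $\xi\ne0$, then $\xi$ lies in the kernel of $Q$. But if $\xi_m$ is its last nonzero entry, its pairing with the $(m+1)$-st basis vector is $L_{12}(s_m,s_{m+1})\xi_m\neq0$. So $Q\leq 0$ forces $Q$ to be negative definite. It follows that the invariant set $\mathcal M$ is closed, and hence measurable.

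\subsection{The function $F$ and an inequality}
Define
\[
c=\frac{P}{2\pi},\qquad F=\big(2c-h-c^2k\big)\sin\delta .
\]

\begin{lemma}\label{hopf}
If $E\subset\mathcal M$ is measurable and $T$-invariant, then $\int_E F\,d\mu\leq0$.
\end{lemma}

\begin{proof}
Consider the orbit of a point $z=(s_0,\delta_0)\in E$. In \eqref{Q} take $\xi_n=c$ for $1\leq n\leq N$ and $\xi_n=0$ otherwise. Applying $t^2/\ell_n\geq 2t-\ell_n$ to the terms $n=0,\dots,N$ of the first sum, we get
\[
0\geq Q(\xi)\geq\sum_{n=1}^N(4c-2c^2k_n)\sin\delta_n-\sum_{n=0}^N\ell_n .
\]
Let $e_n$ be the unit vector from $x_n$ to $x_{n+1}$. The reflection law reads $e_{n-1}-e_n=2\sin\delta_n\,\nu_n$, so summation by parts gives
\[
\sum_{n=0}^N\ell_n=\sum_{n=0}^N\langle x_{n+1}-x_n,e_n\rangle
=2\sum_{n=1}^N h_n\sin\delta_n+\langle x_{N+1},e_N\rangle-\langle x_0,e_0\rangle .
\]
Therefore $\sum_{n=1}^N F(T^nz)\leq\max|\gamma|$. Integrating over $E$, we obtain $N\int_EF\,d\mu\leq\mu(E)\max|\gamma|$ for every $N$, and the lemma follows.
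\end{proof}

\noindent{\bf Remark.} Shifting all vertices by the same arclength is the variation underlying \cite{B0,B-effective}, and $t^2/\ell\geq2t-\ell$ is a linearized form of the Cauchy--Schwarz step in those papers. The summand $2h\sin\delta$ is the generating function of \cite{BM}. Averaging over long segments, in place of constructing Jacobi fields, is a familiar variant of Hopf's argument.

\subsection{The invariant curve of $4$-periodic orbits}
Birkhoff's theorem (see \cite[Chapter I]{H}) states that a rotational invariant curve of an area-preserving $C^1$ twist map is a Lipschitz graph. Thus $\alpha=\{\delta=d(\psi)\}$ with $d$ Lipschitz, and $\bar\alpha=\{\delta=\pi-d(\psi)\}$. The identity in the next lemma is due to Bialy and Mironov \cite{BM-annals}, and so is the way the parallelograms are obtained from the symmetry of $\alpha$.

\begin{lemma}\label{curve}
We have $0<d<\pi/2$ and $h=R\sin d$, where $R$ is a constant with $0<R\leq P/4$.
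\end{lemma}

\begin{proof}
Let $f:\mathbf R\to\mathbf R$ be the lift of $T|_\alpha$ with $\psi<f(\psi)<\psi+2\pi$. It is increasing and Lipschitz, and $f^4(\psi)=\psi+2\pi$. By central symmetry the graph $\tilde\alpha=\{\delta=d(\psi+\pi)\}$ is invariant as well. Its map $\tilde f(\psi)=f(\psi+\pi)-\pi$ also satisfies $\tilde f^4(\psi)=\psi+2\pi$.

Suppose that $d(\psi_0)>d(\psi_0+\pi)$, and put $\psi_n=f^n(\psi_0)$. Since $T$ preserves each side of $\tilde\alpha$, we have $d(\psi_n)>d(\psi_n+\pi)$ for all $n$. A larger angle moves the next impact forward, so $\psi_{n+1}>\tilde f(\psi_n)$. This gives $\psi_4>\tilde f^4(\psi_0)=\psi_0+2\pi$, which is false. Hence $d(\psi)\leq d(\psi+\pi)\leq d(\psi+2\pi)=d(\psi)$ for all $\psi$, and so $\tilde f=f$. Now $f^2-\pi$ is an increasing involution of $\mathbf R$, that is, the identity.

Each orbit on $\alpha$ is therefore a parallelogram with consecutive vertices $x,y,-x,-y$. Its angle at $x=\gamma(\psi)$ is $\pi-2d(\psi)$, so $d<\pi/2$. Both sides at $x$ make the angle $d$ with the tangent, whence
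\[
2h=\langle x-y,\nu\rangle+\langle x+y,\nu\rangle=\big(|x-y|+|x+y|\big)\sin d=2R\sin d,
\]
where $4R$ is the perimeter of the parallelogram. The vertices are Lipschitz functions of $\psi$, and a periodic orbit is a critical point of the perimeter. So $R$ is Lipschitz with $R'=0$ almost everywhere, and is constant. Finally, $4R\leq P$ because the parallelogram is inscribed in $\gamma$.
\end{proof}

In particular, $d=\arcsin(h/R)$ is $C^2$, and $\mathcal B=\{d(\psi)\leq\delta\leq\pi-d(\psi)\}$.

\section{Proof of Theorem \ref{main}}

Put $I=\int_{\mathcal B}F\,d\mu$. Lemma \ref{hopf}, applied to $E=\mathcal M\cap\mathcal B$, gives
\[
I\leq\int_{\Delta_{\mathcal B}}F\,d\mu .
\]
We have $2c-c^2k\leq 2c=P/\pi$. We also have $2c-c^2k\leq1/k\leq1/\beta$, since $(1-ck)^2\geq0$. As $h>0$, it follows that $F\leq\min\{1/\beta,P/\pi\}$, and so
\begin{equation}\label{upper}
I\leq\min\Big\{\frac1\beta,\frac P\pi\Big\}\,\mu(\Delta_{\mathcal B}).
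\end{equation}
Theorem \ref{main} results from \eqref{upper} and the following lower bound, which is proved in the next section.

\begin{theorem}\label{lower}
$I\geq\frac14(P^2-4\pi A)$.
\end{theorem}

Corollary \ref{circle} is now immediate. If $\mathcal B\subset\mathcal M$, then $P^2\leq4\pi A$, so $\gamma$ is a circle. Conversely, along any orbit in a circle, \eqref{Q} becomes $Q(\xi)=-\frac12k\sin\delta\sum(\xi_{n+1}-\xi_n)^2\leq 0$.

\section{Proof of Theorem \ref{lower}}

In the coordinates $(\psi,\delta)$ we have $F\,d\mu=q(\psi)\sin^2\delta\,d\psi\,d\delta$, where
\[
q=(2c-h)\rho-c^2=(2c-h)h''-(h-c)^2 .
\]

\medskip
\noindent\underline{Step 1. The whole cylinder.}
By \eqref{classical} and the choice of $c$,
\[
\int_{\mathbf A}F\,d\mu=\frac\pi2\big(2cP-2A-2\pi c^2\big)=\frac14(P^2-4\pi A).
\]
So it suffices to show that the integral over $\mathbf A\setminus\mathcal B$ is not positive.

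\medskip
\noindent\underline{Step 2. The collars.}
For $t\in[0,\pi/2]$ put
\[
v(t)=2\int_0^t\sin^2\delta\,d\delta=t-\sin t\cos t,\qquad G(t)=v(t)\,(2c-R\sin t).
\]
We discard the term $-(h-c)^2$ of $q$, use $h=R\sin d$, and integrate by parts:
\[
\int_{\mathbf A\setminus\mathcal B}F\,d\mu=\int_0^{2\pi}v(d)\,q\,d\psi
\leq\int_0^{2\pi}G(d)\,h''\,d\psi=-R\int_0^{2\pi}G'(d)\cos d\;(d')^2\,d\psi .
\]
It remains to see that $G'\geq0$ on $[0,\pi/2]$. We have $v(t)\leq t\sin^2t$, because the difference equals $\cos t\,(\sin t-t\cos t)\geq0$. Also $4c\geq 8R/\pi$, by Lemma \ref{curve}. Hence
\[
G'(t)=2\sin^2t\,(2c-R\sin t)-R\,v(t)\cos t
\geq R\sin^2t\,\Big(\frac8\pi-2\sin t-t\cos t\Big).
\]
The last bracket is positive, since
\[
(2\sin t+t\cos t)^2\leq4+t^2\leq4+\frac{\pi^2}{4}<6.47<\frac{64}{\pi^2}.
\]
This proves Theorem \ref{lower}, and with it Theorem \ref{main}.\qed

\section{Discussion}

The integrand used in \cite{B-away} is $h''\sin\delta$. It is related to ours by
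\[
F=h''\sin\delta-k(\rho-c)^2\sin\delta .
\]
Subtracting this square removes the term $(h'')^2$ from the density of $F\,d\mu$, which is why a single integration by parts suffices. The simplification has a price: for the larger integrand, \cite{B-away} obtains the constant $3/8$ where Theorem \ref{lower} has $1/4$. Our improvement of the factor $3\beta/16$ comes only from bounding the integrand from one side in \eqref{upper}, and the same observation would give $3\beta/8$ in \cite{B-away}. The factor $\pi/(4P)$, on the other hand, uses the fact that $F$ is bounded above independently of the curvature.

Central symmetry and periodicity enter only through Lemma \ref{curve}. For any convex $C^2$ table of positive curvature containing the origin, and any invariant graph $\delta=d(\psi)<\pi/2$, the same argument gives the estimate of Theorem \ref{main} as soon as $\int_0^{2\pi}v(d)\,q\,d\psi\leq0$. We do not know how generally this inequality holds. The questions raised in \cite{B-away} about non-symmetric tables and other invariant curves are not settled here.

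\end{document}
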